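\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\ep}{\varepsilon}
\newcommand{\disc}{\operatorname{Disc}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Prime power divisors of trinomial discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When $\theta$ is a root of a monic irreducible integer polynomial, the square of the index of $\Z[\theta]$ in the ring of integers of $\Q(\theta)$ divides the discriminant of that polynomial. Square factors of the discriminant therefore tell us which primes might divide the index, and higher prime powers tell us how often. For a trinomial $x^n\pm x^m\pm1$ with $\gcd(n,m)=1$, the discriminant is, up to sign, one of the two numbers
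\[
D_\ep(n,m)=n^n+\ep(n-m)^{n-m}m^m\qquad(\ep=\pm1).
\]
Boyd, Martin, and Thom \cite[Theorem 1.2]{BMT} determined the primes whose squares occur. For either sign, $p^2$ divides some $D_\ep(n,m)$ with $p\nmid m$ exactly when $p$ lies in the set $\cP_{cons}$ of primes having consecutive nonzero $p$th powers modulo $p^2$.

One might guess that divisibility by $p^e$ is governed in the same way by consecutive $p^{e-1}$th powers modulo $p^e$. The primes $59$ and $83$ show that something else is happening. Both belong to $\cP_{cons}$, and neither has consecutive nonzero $p^2$th powers modulo $p^3$. As the guess predicts, $83^3$ divides none of these discriminants. However, $59^3$ divides the discriminant of $x^{93767}-x-1$, and every higher power of $59$ occurs as well.

The true criterion is a quadratic one. Throughout, a \emph{pair} $(n,m)$ consists of integers $n>m\ge1$. For $e\ge1$, define sets of primes by
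\begin{align*}
\cP_\ep(e)&=\{p\colon p^e\mid D_\ep(n,m)\text{ for some pair with }p\nmid m\},\\
\cP^*_\ep(e)&=\{p\colon p^e\mid D_\ep(n,m)\text{ for some coprime pair}\},
\end{align*}
and let $\cP_{sq}(e)$ be the set of primes $p$ for which there is an integer $t$ with $p\nmid t(t+1)$ such that
\begin{equation}\label{criterion}
2t(t+1)\big(t^{p^{e-1}}+1-(t+1)^{p^{e-1}}\big)\quad\text{is a square modulo }p^e.
\end{equation}
Zero counts as a square.

\begin{theorem}\label{sets theorem}
For every $e\ge1$,
\[
\cP_+(e)=\cP_-(e)=\cP_+^*(e)=\cP_-^*(e)=\cP_{sq}(e).
\]
\end{theorem}

\noindent The number in \eqref{criterion} is a multiple of $p$, so it is a square modulo $p^2$ only when it vanishes modulo $p^2$. Hence $\cP_{sq}(2)=\cP_{cons}$. The case $e=2$ thus recovers the theorem of \cite{BMT}, with the addition that $n$ and $m$ can be chosen coprime, so that $D_\ep(n,m)$ really is a discriminant up to sign.

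We deduce Theorem~\ref{sets theorem} from an exact formula that holds for arbitrary coefficients. Let $A,B,C$ be integers and let $p\nmid 2ABC$ be prime. For a $p$-adic unit $x$, let $\omega(x)\in\Z_p$ be the $(p-1)$st root of unity congruent to $x$ modulo $p$. For $1\le t\le p-2$, set
\begin{equation}\label{data}
\begin{gathered}
\alpha_t=\omega(Ct/A),\qquad \beta_t=\omega\big({-C(t+1)/B}\big),\\
s_t=A\alpha_t+B\beta_t+C,\qquad \Delta_t=-2ABC\alpha_t\beta_ts_t,
\end{gathered}
\end{equation}
and let $d_t$ be the order of the group generated by $\alpha_t$ and $\beta_t$. Note that $p\mid s_t$. Write $\psi(d)=d\prod_{\ell\mid d}(1+1/\ell)$, the product being over primes. The \emph{density} of a set within a family of pairs means its limiting proportion among the members with $n\le X$.

\begin{theorem}\label{density theorem}
Let $p\nmid2ABC$ be prime and let $e\ge1$. Among the coprime pairs $(n,m)$, those for which $p^e\mid\disc(Ax^n+Bx^m+C)$ have density
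\[
\frac1{p^{e-1}(p+1)}\sum_{t=1}^{p-2}\frac{\#\{w\bmod p^e\colon w^2\equiv\Delta_t\pmod{p^e}\}}{\psi(d_t)}.
\]
If the sum is zero, then there is no such pair.
\end{theorem}

\noindent For example, $p^2$ divides one of these discriminants exactly when $Ax^p+By^p+Cz^p\equiv0\pmod{p^2}$ has a solution with $p\nmid xyz$. The primes dividing $2ABC$ are easily handled (see the remark after Lemma~\ref{disc lemma}), so the distribution of the $p$-adic valuation is determined for every prime. For the two primes discussed above we obtain the following.

\begin{corollary}\label{59 83 corollary}
\begin{enumerate}
\item[(a)] For every $e\ge2$, there is an arithmetic progression of integers $n$ for which $59^e$ exactly divides $n^n+(-1)^n(n-1)^{n-1}$. If $\theta^n=\theta+1$ for such an $n$, then $59^{\lfloor e/2\rfloor}$ exactly divides the index of $\Z[\theta]$. In particular, these indices are unbounded.
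\item[(b)] No $D_\pm(n,m)$ with $83\nmid m$ is divisible by $83^3$.
\item[(c)] For $p\in\{59,83\}$, there are no consecutive nonzero $p^2$th powers modulo $p^3$.
\end{enumerate}
\end{corollary}

It is natural to hope that a general modulus divides one of the discriminants as soon as each of its prime power factors does. This is false, although the independence of the sign survives.

\begin{proposition}\label{composite prop}
A positive integer divides $D_+(n,m)$ for some coprime pair if and only if it divides $D_-(n,m)$ for some coprime pair. Each of $3$, $41$, and $83^2$ has this property, but their product does not.
\end{proposition}

We also consider many primes at once. It is conjectured in \cite[Conjecture 1.1]{BMT} that the discriminant of $x^n-x-1$ is squarefree for a set of $n$ of density $0.9934466\dots$. The primes below $10^6$ are treated rigorously there, giving the upper bound $0.99344674$, while the remaining primes are treated heuristically. This leaves open whether even the predicted density is positive. There is no Euler product to appeal to, because the condition at $p$ is a congruence modulo $p(p-1)$ and these moduli have common factors. We prove positivity, and we carry the sieve past the point at which the moduli exceed $n$.

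\begin{theorem}\label{sieve theorem}
Fix $a,b\in\{-1,1\}$. Let $\cF$ be either the family of coprime pairs with a fixed value of $m$, in which case put $\kappa=3/5$, or the family of all coprime pairs, in which case put $\kappa=6/5$. Let $\delta(y)$ be the density in $\cF$ of the pairs for which $x^n+ax^m+b$ is irreducible and its discriminant is not divisible by $p^2$ for any prime $p\le y$.
\begin{enumerate}
\item[(a)] The limit $\delta=\lim_{y\to\infty}\delta(y)$ satisfies $\delta(y)=\delta+O_{\cF}(y^{-1/7})$.
\item[(b)] The pairs for which $x^n+ax^m+b$ is irreducible and its discriminant is not divisible by $p^2$ for any prime $p\le n^\kappa$ have density $\delta$ in $\cF$.
\item[(c)] We have $\delta>0$.
\end{enumerate}
\end{theorem}

\noindent This falls short of the conjecture. We have no control over the primes $p>n^\kappa$, so we do not prove that infinitely many of the discriminants are squarefree. Nor do we confirm the conjectured digits of $\delta$.

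Two other works continue \cite{BMT} in nearby directions. Craig's preprint \cite{Craig} studies prime power divisors of $D_\pm(n,m)$ and announces that infinitely many of these numbers are cubefree. It also describes symmetries among the relevant pairs, which may overlap with our Lemma~\ref{sign lemma}. Shparlinski \cite{Shp} bounds from below the number of distinct squarefree parts of the discriminants of $x^n-x-1$. We use neither paper. The function $H$ in Section~\ref{correspondence section} is a $p$-adic form of the entropy function, whose analogue modulo $p$ was pointed out by Kontsevich \cite{Kon}. Theorem~\ref{sieve theorem} relies on bounds of Mit'kin \cite{Mit} and of Garc\'\i a and Voloch \cite{GV}. Its part (c) adapts the distortion method for covering systems, which Balister, Bollob\'as, Morris, Sahasrabudhe, and Tiba \cite{BBMST} developed from work of Hough \cite{Hough}.

Section~\ref{prelim section} collects some elementary facts. In Section~\ref{correspondence section} we compute the valuation of the discriminant and prove Theorems~\ref{sets theorem} and~\ref{density theorem}. Corollary~\ref{59 83 corollary} and Proposition~\ref{composite prop} are proved in Section~\ref{examples section}, and Theorem~\ref{sieve theorem} in Section~\ref{sieve section}.

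\section{Preliminary lemmas}\label{prelim section}

From now on, $k$ always denotes $n-m$. For any pair, coprime or not, put
\[
R(n,m)=n^nA^mC^k-(-1)^nm^mk^kB^n.
\]
We start with the classical formula for the discriminant; see \cite[equation (2)]{Lef}, or \cite[Theorem 2]{Swan} for the monic case.

\begin{lemma}\label{disc lemma}
If $(n,m)$ is a coprime pair and $ABC\ne0$, then
\[
\disc(Ax^n+Bx^m+C)=(-1)^{n(n-1)/2}A^{k-1}C^{m-1}R(n,m).
\]
\end{lemma}

A prime $p\nmid ABC$ that divides exactly one of $n,m,k$ divides exactly one of the two terms of $R(n,m)$. So if such a prime divides $R(n,m)$, it divides all or none of $n,m,k$. The same holds for any prime factor of $D_\pm(n,m)$.

\begin{remark}
It follows that the discriminant is odd when $ABC$ is odd. If $p\mid AC$, the lemma shows that $p^e$ divides the discriminant for a set of coprime pairs of density $1$. If $p\mid B$ and $p\nmid AC$, then for $n\ge e$ it does so exactly when $p\mid n$, which has density $1/(p+1)$.
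\end{remark}

Let $\cF$ be one of the families in Theorem~\ref{sieve theorem}. Let $\Omega(M)$ be the set of classes $(n,m)$ modulo $M$ with $\gcd(n,m,M)=1$, where the second coordinate is prescribed if $m$ is fixed in $\cF$. By the Chinese remainder theorem, $\Omega(MM')=\Omega(M)\times\Omega(M')$ for coprime $M$ and $M'$.

\begin{lemma}\label{equidistribution lemma}
Each class in $\Omega(M)$ has density $1/\#\Omega(M)$ in $\cF$.
\end{lemma}

\begin{proof}
By M\"obius inversion, the number of members of $\cF$ in the class with $n\le X$ is
\[
\sum_{\substack{j\mid m\\ \gcd(j,M)=1}}\mu(j)\Big(\frac X{jM}+O_m(1)\Big)
\qquad\text{or}\qquad
\sum_{\substack{j\le X\\ \gcd(j,M)=1}}\mu(j)\Big(\frac{X^2}{2j^2M^2}+O\Big(\frac Xj\Big)\Big),
\]
according as $m$ is fixed or not. These are asymptotic to positive multiples of $X$ and $X^2$, with constants that do not depend on the class.
\end{proof}

\begin{lemma}\label{exponent lemma}
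Let $\alpha$ and $\beta$ be roots of unity in a field, generating a group of order $d$, and let $E=\{(n,m)\in\Z^2\colon\alpha^m=\beta^n\}$.
\begin{enumerate}
\item[(a)] The set $E$ is a lattice of index $d$, defined by one linear congruence modulo $d$. Its density among the coprime pairs is $1/\psi(d)$.
\item[(b)] For fixed $m\ge1$, the integers $n$ with $(n,m)\in E$, if there are any, form one class modulo a divisor $d'$ of $d$ with $d'\ge d/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=g^i$ and $\beta=g^j$ for a generator $g$ of the group, so that $\gcd(i,j,d)=1$. Then $E$ is defined by $im\equiv jn\pmod d$, whose solutions are the $d$ multiples of $(i,j)$. Exactly $\phi(d)$ of these lie among the $\phi(d)\psi(d)$ classes of $\Omega(d)$, so (a) follows from Lemma~\ref{equidistribution lemma}. For (b), let $d'$ be the order of $\beta$. If $\alpha^m$ is a power of $\beta$, then the index $d/d'$ of $\langle\beta\rangle$ in $\langle\alpha,\beta\rangle$ divides $m$.
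\end{proof}

Our last preliminary concerns the sign $\ep$. For integers $a_1,a_2,a_3$ prime to $N$, let
\[
\Pi(a_1,a_2,a_3)=a_1^{a_1}a_2^{a_2}a_3^{a_3}\in(\Z/N\Z)^\times.
\]
This is symmetric in the $a_i$ and depends only on their classes modulo $N\phi(N)$. When $\gcd(N,nmk)=1$,
\begin{equation}\label{Pi}
N\mid D_\ep(n,m)\quad\Longleftrightarrow\quad\Pi(m,k,-n)\equiv-\ep(-1)^n\pmod N.
\end{equation}

\begin{lemma}\label{sign lemma}
If $N\mid D_\ep(n,m)$ for a coprime pair $(n,m)$, then $N\mid D_{-\ep}(n',m')$ for some coprime pair $(n',m')$.
\end{lemma}

\begin{proof}
The hypothesis implies $\gcd(N,nmk)=1$. As $D_\ep(n,m)=D_\ep(n,k)$, we may assume that $m$ is odd, so that $k$ and $n$ have opposite parity. By Lemma~\ref{equidistribution lemma} there is a coprime pair $(n',m')\equiv(-k,m)\pmod{2N\phi(N)}$. Then $(m',n'-m',-n')\equiv(m,-n,k)$ to the same modulus. Thus $\Pi$ is unchanged while $(-1)^{n'}=-(-1)^n$, and \eqref{Pi} finishes the proof.
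\end{proof}

\section{Correspondence between square roots and pairs $(n,m)$}\label{correspondence section}

In this section $p\nmid2ABC$ is a fixed prime, and $v$ is the $p$-adic valuation. We show that after a change of variable, $R(n,m)$ has the same valuation as the quadratic polynomial $w^2-\Delta_t$.

For a unit $x\in\Z_p$ we put $\log x=\log(x/\omega(x))\in p\Z_p$, so that $x=\omega(x)\exp(\log x)$. We use three standard facts about odd primes. First, $\omega(x)\equiv x^{p^{e-1}}\pmod{p^e}$. Second, each element of $1+p\Z_p$ has a unique square root in $1+p\Z_p$. Third, for $h\in p\Z_p$, both $\log(1+h)$ and $\exp(h)-1$ lie in $h(1+p\Z_p)$.

Call a map $W$ an \emph{isometry} if $v(W(z)-W(z'))=v(z-z')$ for all $z,z'$. An isometry from $t+p\Z_p$ to $p\Z_p$ induces an injection, and hence a bijection, between the classes modulo $p^e$ in these two sets.

\begin{proposition}\label{valuation prop}
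For each $1\le t\le p-2$ there is an isometry $W_t\colon t+p\Z_p\to p\Z_p$ with the following property. If $(n,m)$ is any pair with $p\nmid nmk$ and $m/k\equiv t\pmod p$, then
\[
v\big(R(n,m)\big)=\begin{cases}v\big(W_t(m/k)^2-\Delta_t\big)&\text{if }\alpha_t^m=\beta_t^n,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{remark}
Since $p^2\mid W_t(m/k)^2$, such a pair satisfies
\begin{equation}\label{square case}
p^2\mid R(n,m)\quad\Longleftrightarrow\quad\alpha_t^m=\beta_t^n\ \text{ and }\ p^2\mid s_t.
\end{equation}
For coefficients $\pm1$, this is in substance the correspondence of \cite[Section 3]{BMT}. The quadratic term first becomes visible modulo $p^3$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{valuation prop}]
We drop the subscript $t$. For $z\in t+p\Z_p$, put
\[
\xi(z)=\frac{Cz}A,\qquad\eta(z)=-\frac{C(z+1)}B,\qquad H(z)=z\log\xi(z)-(z+1)\log\eta(z).
\]
At $z=m/k$ we have $z+1=n/k$, and therefore
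\[
\frac{R(n,m)}{n^nA^mC^k}=1-\xi(z)^m\eta(z)^{-n}=1-\alpha^m\beta^{-n}\exp\big(kH(z)\big).
\]
Distinct $(p-1)$st roots of unity are distinct modulo $p$, so this is a unit if $\alpha^m\ne\beta^n$. If $\alpha^m=\beta^n$, its valuation is $v(H(z))$.

We expand $H$ about its critical point. Let $\lambda=(1-s/C)^{-1}\in1+p\Z_p$, so that $A\lambda\alpha+B\lambda\beta+C=0$. The point $z_0=A\lambda\alpha/C$ lies in $t+p\Z_p$ and satisfies
\[
z_0+1=-B\lambda\beta/C,\qquad\xi(z_0)=\lambda\alpha,\qquad\eta(z_0)=\lambda\beta.
\]
Since $(1+u)\log(1+u)=u+\sum_{j\ge2}(-u)^j/(j(j-1))$, we find for $h\in p\Z_p$ that
\begin{align*}
H(z_0+h)&=-\log\lambda+(z_0+h)\log\Big(1+\frac h{z_0}\Big)-(z_0+1+h)\log\Big(1+\frac h{z_0+1}\Big)\\
&=\log\Big(1-\frac sC\Big)+\sum_{j\ge2}\frac{(-1)^j}{j(j-1)}\big(z_0^{1-j}-(z_0+1)^{1-j}\big)h^j.
\end{align*}
Multiplying by the unit $2z_0(z_0+1)$ gives
\begin{equation}\label{normal form}
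2z_0(z_0+1)H(z_0+h)=h^2U(h)-\Delta',
\end{equation}
where $\Delta'=-2z_0(z_0+1)\log(1-s/C)$ and
\[
U(h)=1+\sum_{j\ge3}c_jh^{j-2},\qquad c_j=\frac{2(-1)^jz_0(z_0+1)}{j(j-1)}\big(z_0^{1-j}-(z_0+1)^{1-j}\big).
\]
Write $\log(1-s/C)=-us/C$ with $u\in1+p\Z_p$. As $z_0(z_0+1)=-AB\alpha\beta\lambda^2/C^2$, we get $\Delta'=u\lambda^2C^{-4}\Delta$. Thus $\Delta'=c^2\Delta$ for a unit $c$.

We claim that $v(c_j)\ge3-j$ for all $j\ge3$. For $j\ge4$ this holds because $p^{v(j(j-1))}\le j<3^{j-2}$. For $j=3$ it is clear unless $p=3$. In that case $z_0^{-2}\equiv(z_0+1)^{-2}\equiv1\pmod3$, which cancels the $3$ in the denominator.

For $h,h'\in p\Z_p$ we have $v(h^{j-2}-h'^{\,j-2})\ge v(h-h')+j-3$, so the claim gives
\[
v\big(U(h)-U(h')\big)\ge v(h-h').
\]
In particular $U(h)\in1+p\Z_p$. Let $S(h)\in1+p\Z_p$ be its square root. Since $S(h)+S(h')$ is a unit, we also have $v(S(h)-S(h'))\ge v(h-h')$. In the identity
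\[
hS(h)-h'S(h')=(h-h')S(h)+h'\big(S(h)-S(h')\big),
\]
with $h\ne h'$, the first term on the right has valuation $v(h-h')$ and the second has larger valuation. Hence $W(z_0+h)=hS(h)/c$ is an isometry into $p\Z_p$. The right side of \eqref{normal form} equals $c^2(W(z_0+h)^2-\Delta)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{density theorem}]
For a coprime pair, the discriminant has the same valuation as $R(n,m)$ by Lemma~\ref{disc lemma}, and this valuation is zero if $p\mid nmk$. Otherwise $m/k\equiv t\pmod p$ for a unique $1\le t\le p-2$. By Proposition~\ref{valuation prop}, the discriminant is then divisible by $p^e$ exactly when
\[
\alpha_t^m=\beta_t^n\qquad\text{and}\qquad W_t(m/k)^2\equiv\Delta_t\pmod{p^e}.
\]
This proves the last assertion of the theorem.

Because $p\mid\Delta_t$, every square root of $\Delta_t$ modulo $p^e$ is a multiple of $p$. So $W_t$ matches these square roots bijectively with the classes of $m/k$ modulo $p^e$ that satisfy the second condition. Each such class accounts for $\phi(p^e)$ of the $p^{2e}-p^{2e-2}$ elements of $\Omega(p^e)$, a proportion of $1/(p^{e-1}(p+1))$. By Lemma~\ref{exponent lemma}(a), the first condition is a congruence modulo $d_t$ of density $1/\psi(d_t)$. Since $d_t\mid p-1$, Lemma~\ref{equidistribution lemma} shows that the two conditions are independent. Summing over $t$ gives the formula.
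\end{proof}

When $A,B,C\in\{-1,1\}$, the quantities in \eqref{data} simplify to
\begin{equation}\label{unit data}
s_t=C\big(\omega(t)+1-\omega(t+1)\big),\qquad\Delta_t=2\omega(t)\omega(t+1)\big(\omega(t)+1-\omega(t+1)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{sets theorem}]
The prime $2$ lies in none of the five sets, because $nmk$ and $t(t+1)$ are always even. Let $p$ be odd and take $(A,B,C)=(1,-1,1)$, so that $R(n,m)=D_-(n,m)$. By \eqref{unit data}, the number in \eqref{criterion} is congruent modulo $p^e$ to $\Delta_t$ times the square of a unit. So $p\in\cP_{sq}(e)$ exactly when some $\Delta_t$ is a square modulo $p^e$. We now verify that
\[
\cP_{sq}(e)\subseteq\cP^*_-(e)\subseteq\cP^*_+(e)\subseteq\cP_+(e)\subseteq\cP_-(e)\subseteq\cP_{sq}(e).
\]
The first inclusion follows from Theorem~\ref{density theorem}, and the second from Lemma~\ref{sign lemma}. The third holds because a prime dividing both $m$ and $D_+(n,m)$ also divides $n$. The fourth follows from the identity
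\begin{equation}\label{doubling}
D_-(2n,2m)=4^nD_+(n,m)D_-(n,m).
\end{equation}
The fifth follows from Proposition~\ref{valuation prop}, which does not require the pair to be coprime.
\end{proof}

\section{Two examples, and composite moduli}\label{examples section}

Here the coefficients are $\pm1$, so $\Delta_t$ is given by \eqref{unit data}, and we regard $t$ as a class modulo $p$. As in \cite{BMT}, we write $f_p(x)=((x+1)^p-x^p-1)/p$. The maps $t\mapsto1/t$ and $t\mapsto-1-t$ generate a group of order six, classically known to permute the roots of $f_p$ other than $0$ and $-1$ (see \cite[Section 5]{BMT}). Two classes lie in the same orbit exactly when their triples $(1,t,-1-t)$ agree up to reordering and scaling.

\begin{lemma}\label{orbit lemma}
Let $p$ be an odd prime with $p\nmid t(t+1)$.
\begin{enumerate}
\item[(a)] Up to the square of a unit, $\Delta_t$ depends only on the orbit of $t$.
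\item[(b)] Up to the square of a unit, $\Delta_t$ is congruent to $-2t(t+1)\,pf_p(t)$ modulo $p^3$. In particular, $p^2\mid s_t$ if and only if $p\mid f_p(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_t=-2u_1u_2u_3(u_1+u_2+u_3)$, where $(u_1,u_2,u_3)=(\omega(1),\omega(t),\omega(-1-t))$. This form is symmetric and homogeneous of degree four, which proves (a). For (b), write a unit $x$ as $\omega(x)(1+h)$. Then
\[
x^p\equiv\omega(x)(1+ph)=(1-p)\omega(x)+px\pmod{p^3},
\]
and hence $pf_p(t)\equiv(1-p)(\omega(t+1)-\omega(t)-1)\pmod{p^3}$. Finally, $1-p$, $t/\omega(t)$, and $(t+1)/\omega(t+1)$ are squares of units.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{59 83 corollary}]
Modulo $59^3$ we have
\[
3^{59}\equiv298+34\cdot59^2,\qquad4^{59}\equiv299+42\cdot59^2,\qquad5^{59}\equiv300+18\cdot59^2.
\]
So $59f_{59}(3)\equiv8\cdot59^2$ and $59f_{59}(4)\equiv-24\cdot59^2$. By Lemma~\ref{orbit lemma}(b), both $\Delta_3$ and $\Delta_4$ have valuation $2$. Since $2\cdot4\cdot5\cdot24\equiv4^2\pmod{59}$, Hensel's lemma gives $\Delta_4=c^2$ with $c\in\Z_{59}$ and $v(c)=1$.

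Put $w=0$ if $e=2$, and $w=c+59^{e-1}$ if $e\ge3$. In both cases $v(w^2-\Delta_4)=e$. We apply Proposition~\ref{valuation prop} with $(A,B,C)=(1,-1,-1)$, $m=1$, and $t=4$. The conditions
\[
\frac1{n-1}\equiv4\pmod{59},\qquad W_4\Big(\frac1{n-1}\Big)\equiv w\pmod{59^{e+1}}
\]
define one class of $n$ modulo $59^{e+1}$. The condition $\alpha_4=\beta_4^n$ reads $-4\equiv(-5)^n\pmod{59}$, and it holds when $n\equiv39\pmod{58}$. On the intersection of these two classes, the discriminant of $x^n-x-1$ has valuation exactly $e$.

The passage to the index is standard (compare \cite{LNV}). The polynomial $x^n-x-1$ is irreducible \cite{Lj}. Modulo $59$, its only possible repeated root is $n/(1-n)$, and its second derivative does not vanish there. Over $\Z_{59}$ it is therefore a quadratic times a polynomial with separable reduction. So the discriminant of $\Q(\theta)$ has valuation $0$ or $1$, and the index has valuation $\lfloor e/2\rfloor$. This proves (a).

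For $p=83$, the classes other than $0$ and $-1$ fall into fourteen orbits: the orbit of $1$, of size three, and thirteen of size six. The table lists the least member of each.
\[
\begin{array}{c|cccccccccccccc}
t&1&2&3&4&5&6&7&8&9&10&16&17&18&19\\\hline
f_{83}(t)\bmod83&13&13&26&29&10&27&38&0&71&25&58&38&62&10
\end{array}
\]
Thus $v(\Delta_t)=1$ outside the orbit of $8$. Modulo $83^3$ we have $8^{83}\equiv6067$ and $9^{83}\equiv12957$, so $83f_{83}(8)\equiv83^2$. Up to the square of a unit, $\Delta_8$ is therefore congruent to $-144\cdot83^2$. This is not a square modulo $83^3$, because $83\equiv3\pmod4$. Hence $83\notin\cP_{sq}(3)$, and (b) follows from Theorem~\ref{sets theorem}.

Consecutive nonzero $p^2$th powers modulo $p^3$ would give a class $t$ with $p^3\mid\Delta_t$. We have just excluded this for $p=83$. The polynomial $f_{59}$ has fourteen roots modulo $59$ \cite[end of Section 3]{BMT}, which must be $0$, $-1$, and the orbits $\{3,14,20,38,44,55\}$ and $\{4,11,15,43,47,54\}$. On both orbits $v(\Delta_t)=2$, which proves (c).
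\end{proof}

The condition $\alpha_t^m=\beta_t^n$ at one prime restricts $(n,m)$ modulo the factors of $p-1$, and so it can conflict with conditions at smaller primes. This is the source of our counterexample.

\begin{proof}[Proof of Proposition~\ref{composite prop}]
The first assertion is Lemma~\ref{sign lemma}. Every odd prime lies in $\cP_{sq}(1)$, and $83\in\cP_{sq}(2)$ by the table above. So each of $3$, $41$, and $83^2$ occurs, by Theorem~\ref{sets theorem}.

Suppose that $N=3\cdot41\cdot83^2$ divides $D_\ep(n,m)$ for a coprime pair. Let $(a_1,a_2,a_3)$ be an ordering of $(m,k,-n)$. These integers are pairwise coprime, prime to $N$, and have sum zero. By \eqref{Pi}, $\Pi(a_1,a_2,a_3)\equiv\pm1\pmod N$. Modulo $3$ the $a_i$ must all be equal, so $\Pi\equiv a_1^{a_1+a_2+a_3}=1\pmod3$. Hence $\Pi\equiv1\pmod N$.

By \eqref{doubling}, \eqref{square case}, and the table, $m/k$ lies in the orbit of $8$ modulo $83$. We may therefore choose the ordering so that $(a_1,a_2,a_3)$ is proportional to $(1,8,-9)$ modulo $83$. The constant of proportionality does not affect $\Pi$, as the exponents have sum zero. Since $8\equiv-9^6\pmod{83}$,
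\[
1\equiv8^{a_2}(-9)^{a_3}\equiv(-1)^{a_1}9^{6a_2+a_3}\pmod{83}.
\]
The order of $9$ modulo $83$ is $41$, so $a_1$ is even and $41\mid6a_2+a_3$. Thus $(a_1,a_2,a_3)$ is proportional to $(5,1,-6)$ modulo $41$, which gives
\[
1\equiv5^{a_1}(-6)^{a_3}\pmod{41}.
\]
As $a_1$ is even and $-6$ is a quadratic nonresidue modulo $41$, the integer $a_3$ is even too. This contradicts $\gcd(a_1,a_3)=1$.
\end{proof}

\section{Sieving by the squares of primes}\label{sieve section}

We turn to Theorem~\ref{sieve theorem}. Fix $(A,B,C)=(1,a,b)$ and the family $\cF$, on which implied constants may depend. Let $r=1$ if $m$ is fixed and $r=2$ otherwise. Then $\cF$ has $\asymp X^r$ members with $n\le X$ for large $X$, and $\kappa=3r/5$.

Call a coprime pair \emph{admissible} if $x^n+ax^m+b$ vanishes at no root of unity. Ljunggren \cite[Theorem 3]{Lj} proved that for coprime exponents this trinomial is irreducible unless it is divisible by $x^2\pm x+1$. Together with the next proof, which shows that only sixth roots of unity can be zeros, this implies that admissibility and irreducibility agree for $n\ge3$.

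For odd primes $p$, define
\begin{align*}
\cZ_p&=\{1\le t\le p-2\colon p^2\mid s_t\text{ and }s_t\ne0\},\\
E_{p,t}&=\{(n,m)\in\Z^2\colon\alpha_t^m=\beta_t^n\},\\
L_{p,t}&=\{(n,m)\in E_{p,t}\colon m\equiv t(n-m)\pmod p\}.
\end{align*}
The set $\cZ_3$ is empty, since $s_1=\pm3$ for $p=3$. We also put $\cZ_2=\emptyset$.

\begin{lemma}\label{admissible lemma}
\begin{enumerate}
\item[(a)] Whether a coprime pair is admissible depends only on its class modulo $6$. It is admissible whenever $3\mid nmk$.
\item[(b)] For an admissible pair, $p^2$ divides the discriminant if and only if the pair lies in $L_{p,t}$ for some $t\in\cZ_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\zeta^n+a\zeta^m+b=0$ for a complex root of unity $\zeta$. The three terms have absolute value $1$ and sum zero, so the ratio of any two is a primitive cube root of unity. Hence $\zeta^{6n}=\zeta^{6m}=1$, and $\zeta^6=1$ by coprimality. Moreover none of $\zeta^n,\zeta^m,\zeta^k$ equals $\pm1$, while $\zeta^3=\pm1$. So $3\nmid nmk$, and (a) follows.

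The discriminant is odd, so in (b) we may take $p$ odd. A coprime pair in $L_{p,t}$ satisfies $p\nmid nmk$. By \eqref{square case}, it only remains to show that an admissible pair cannot lie in $E_{p,t}$ when $s_t=0$. Suppose it does, and choose integers $i,j$ with $in+jm=1$. The root of unity $\zeta=\alpha_t^i\beta_t^j$ satisfies $\zeta^n=\alpha_t$ and $\zeta^m=\beta_t$. Thus $\zeta^n+a\zeta^m+b=s_t=0$, a contradiction.
\end{proof}

In particular, the density $\delta(y)$ exists, since it is defined by congruence conditions.

We need two published estimates. Mit'kin \cite[Theorem 1]{Mit} proved that $f_p$ has $O(p^{2/3})$ roots modulo $p$; see also \cite[Lemma 4]{HB} and \cite[Section 5]{BMT}. By Lemma~\ref{orbit lemma}(b), it follows that
\begin{equation}\label{mitkin}
\#\cZ_p\ll p^{2/3}.
\end{equation}
Garc\'\i a and Voloch \cite{GV} proved that a subgroup $G$ of $\F_p^\times$ with $\#G<(p-1)/((p-1)^{1/4}+1)$ satisfies
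\begin{equation}\label{garcia voloch}
\#\{t\in G\colon t+1\in G\}\le4(\#G)^{2/3}.
\end{equation}

The lattice $L_{p,t}$ has index $pd_t$, so the classes $t$ with small $d_t$ are the ones that remove many pairs. The following estimate shows that they are rare on average. Put
\[
\sigma_p=\sum_{t\in\cZ_p}\frac1{d_t}.
\]

\begin{proposition}\label{average prop}
For $P\ge2$ we have $\sum_{p\le P}\sigma_p\ll P^{6/7}$.
\end{proposition}

\begin{proof}
Let $N(p,d)$ be the number of $t\in\cZ_p$ with $d_t=d$. It vanishes unless $d\mid p-1$.

For small $d$ we use a form of Wendt's determinant. Let $V_d$ be the product of the nonzero sums $\alpha+a\beta+b$, taken over all ordered pairs $(\alpha,\beta)$ of $d$th roots of unity. It is a Galois-invariant algebraic integer, so it is a rational integer with $0<|V_d|\le3^{d^2}$. If $d\mid p-1$, we may evaluate the product in $\Z_p$. Distinct $t$ give distinct $(\alpha_t,\beta_t)$, so $p^{2N(p,d)}\mid V_d$. Therefore
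\begin{equation}\label{norm bound}
\sum_pN(p,d)\le d^2.
\end{equation}

Next let $d\mid p-1$, and let $G\subseteq\F_p^\times$ be generated by $-1$ and the $d$th roots of unity, so that $d\le\#G\le2d$. Each $t$ counted by $N(p,d)$ has $t,t+1\in G$. If $d\le p^{3/4}/10$, then \eqref{garcia voloch} gives $N(p,d)\ll d^{2/3}$. For larger $d$, let $q=(p-1)/\#G$, and let $\chi,\chi'$ run over the $q$ characters that are trivial on $G$. The usual bound for Jacobi sums gives
\[
N(p,d)\le\frac1{q^2}\sum_{\chi,\chi'}\sum_{t=1}^{p-2}\chi(t)\chi'(t+1)\le\frac p{q^2}+\sqrt p\ll\frac{d^2}p.
\]
Taking the geometric mean with \eqref{mitkin} yields $N(p,d)\ll dp^{-1/6}$. So in all cases
\begin{equation}\label{pointwise bound}
N(p,d)/d\ll d^{-1/3}+p^{-1/6}.
\end{equation}

We use \eqref{norm bound} for $d\le Y$ and \eqref{pointwise bound} for $d>Y$. At most $P/d$ primes $p\le P$ satisfy $d\mid p-1$. Writing $\tau$ for the divisor function, we obtain
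\[
\sum_{p\le P}\sigma_p\ll\sum_{d\le Y}d+P\sum_{d>Y}d^{-4/3}+\sum_{p\le P}\frac{\tau(p-1)}{p^{1/6}}\ll Y^2+PY^{-1/3}+P^{5/6}\log P.
\]
The choice $Y=P^{3/7}$ completes the proof.
\end{proof}

\begin{lemma}\label{tail lemma}
For $3\le y\le z$, the number of admissible pairs in $\cF$ with $n\le X$ whose discriminant is divisible by $p^2$ for some prime $y<p\le z$ is
\[
\ll X^ry^{-1/7}+\frac{z^{5/3}}{\log z}.
\]
\end{lemma}

\begin{proof}
We first show that $L_{p,t}$ contains $\ll X^r/(pd_t)+1$ members of $\cF$ with $n\le X$. If $m$ is fixed, Lemma~\ref{exponent lemma}(b) confines $n$ to at most one class modulo $pd'$, where $d'\ge d_t/m$. If $m$ varies, order the coprime pairs in question by their slopes $m/n$, which are distinct. Consecutive pairs form, with the origin, triangles that have disjoint interiors and lie in $[0,X]^2$. Each has area at least $pd_t/2$, because $L_{p,t}$ has index $pd_t$. The bound follows in both cases.

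By Lemma~\ref{admissible lemma}(b), the number to be estimated is
\[
\ll X^r\sum_{p>y}\frac{\sigma_p}p+\sum_{p\le z}\#\cZ_p.
\]
The first sum is $\ll y^{-1/7}$ by Proposition~\ref{average prop} and partial summation. The second is $\ll z^{5/3}/\log z$ by \eqref{mitkin} and Chebyshev's bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sieve theorem}(a) and (b)]
The function $\delta(y)$ is nonincreasing, so it has a limit $\delta$. Letting $X\to\infty$ in Lemma~\ref{tail lemma} gives $\delta(y)-\delta(z)\ll y^{-1/7}$, and letting $z\to\infty$ proves (a).

Let $\cS(y)$ be the set of pairs that defines $\delta(y)$, and let $\cS$ be the set in (b). For fixed $y$, all but finitely many members of $\cS$ lie in $\cS(y)$. Conversely, Lemma~\ref{tail lemma} with $z=X^{3r/5}$ shows that for large $X$, the set $\cS(y)\setminus\cS$ has $\ll X^r(y^{-1/7}+1/\log X)$ members with $n\le X$. So the upper and lower densities of $\cS$ are both $\delta(y)+O(y^{-1/7})$. Letting $y\to\infty$ proves (b).
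\end{proof}

Convergence of $\sum\sigma_p/p$ does not by itself give $\delta>0$, because the conditions at different primes are dependent. Following the method of \cite{BBMST}, we reveal the pair one prime at a time and choose each new coordinate so as to avoid the newest condition.

\begin{proof}[Proof of Theorem~\ref{sieve theorem}(c)]
Fix $y\ge3$, and let $M$ be the least common multiple of the numbers $p(p-1)$ with $p\le y$. Factoring $M$ into prime powers gives a decomposition $\Omega(M)=\prod_{p\le y}\Omega_p$. Let $\Prob$ be the uniform measure on $\Omega(M)$. Define $B_2=\emptyset$, let $B_3$ be the set of inadmissible classes, and for $5\le p\le y$ let $B_p$ be the set of classes lying in $\bigcup_{t\in\cZ_p}L_{p,t}$. By Lemmas~\ref{equidistribution lemma} and~\ref{admissible lemma}, $\delta(y)$ is the probability of avoiding every $B_p$.

Membership of $x=(x_\ell)_{\ell\le y}$ in $B_p$ depends only on the coordinates with $\ell\le p$. Given the coordinates with $\ell<p$, let $h_p(x)$ be the proportion of values of $x_p$ that put $x$ in $B_p$. Then $h_2=0$, and $h_3\le1/3$ by Lemma~\ref{admissible lemma}(a). For $p\ge5$, the event $E_{p,t}$ is determined by the earlier coordinates, and the congruence $m\equiv t(n-m)\pmod p$ holds on a proportion at most $1/p$ of $\Omega_p$. Hence
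\begin{equation}\label{hp bound}
h_p\le\frac1p\sum_{t\in\cZ_p}\mathbf 1_{E_{p,t}}\qquad(p\ge5).
\end{equation}
Since $\#\cZ_p\le p-2$, and $\#\cZ_p/p\to0$ by \eqref{mitkin}, there is an absolute constant $K$ such that $1-h_p\ge1/K$ for every $p$.

Define a second probability measure $\nu$ by choosing the coordinates in increasing order of $p$, with $x_p$ uniform among the values that avoid $B_p$. This measure is supported on the points avoiding every $B_p$, and at each such point $\Prob(x)=\nu(x)\prod_p(1-h_p(x))$. As $-\log(1-h_p)\le h_p/(1-h_p)\le Kh_p$, Jensen's inequality gives
\begin{equation}\label{jensen}
\delta(y)=\E_\nu\prod_{p\le y}(1-h_p)\ge\exp\Big({-K}\sum_{p\le y}\E_\nu h_p\Big).
\end{equation}

It remains to bound the last sum independently of $y$. By Lemma~\ref{exponent lemma}, $\Prob(E_{p,t})\ll1/d_t$. Being a linear congruence modulo $d_t$, the event $E_{p,t}$ consists of a separate condition on $x_\ell$ for each prime $\ell\mid d_t$. Whatever the earlier coordinates are, $\nu$ gives each value of $x_\ell$ conditional probability at most $K/\#\Omega_\ell$. So if $d_t$ has $j$ distinct prime factors, then
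\[
\nu(E_{p,t})\le K^j\,\Prob(E_{p,t})\ll\frac{p^{1/14}}{d_t},
\]
where we used $K^j\ll d_t^{1/14}$ and $d_t<p$. Now \eqref{hp bound} gives
\[
\sum_{p\le y}\E_\nu h_p\ll1+\sum_p\frac{\sigma_p}{p^{13/14}}.
\]
This series converges by Proposition~\ref{average prop}, because $6/7<13/14$. By \eqref{jensen}, $\delta(y)$ is bounded below by a positive constant independent of $y$. Hence $\delta>0$.
\end{proof}

\end{document}
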